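# Exact Bounds and Complete Box Contributions for TGC in the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify two spin amplitudes of $e^+e^-\to W^+W^-$ that vanish at tree level for finite $M_W$. At one loop they define a dipole and a quadrupole Triple Gauge Coupling (TGC), boxes included, with no dependence on gauge, renormalization scheme or tensor basis. We obtain all their superpartner boxes as compact integrals, and prove bounds valid for every spectrum beyond direct reach. At 500 GeV the complete superpartner quadrupole coupling is below $3.3\times10^{-4}$. The least upper bound on the sfermion contribution to $\Delta\kappa'_\gamma$ is exactly $\frac52\,g^2/16\pi^2$ for independent masses. The MSSM mass relations lower it more than fivefold when left-right mixing vanishes. The leading dipole term of the three-slepton boxes cancels against the other boxes.

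## 1. Size of the Radiative Contributions to TGC

A 500 GeV $e^+e^-$ collider should measure the $WW\gamma$ and $WWZ$ couplings to $10^{-3}$ or better, which makes it sensitive to loops of new particles. We quote all couplings in units of $g^2/16\pi^2\simeq2.7\times10^{-3}$, so this accuracy is $0.37$.

Arhrib, Kneur and Moultaka [1,2] found MSSM effects of this order and above, with an approximate extremum $|\Delta\kappa'_\gamma|=1.955$. The dominant effect came from widely split sfermion doublets. They also found one subset of boxes to be sizeable, and left open both the full sum and a unique definition of TGC that includes it.

The vertex functions are known [2,3], and their size in general models was studied in [4]. Later work gave the sfermion and gaugino corrections to the helicity amplitudes [5], the complete one-loop cross section [6], its high-energy form [7], and the matching onto dimension-six operators [8]. The maximal effects quoted in [2,5,6] come from numerical searches. We know of no bound proved over the whole parameter space.

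We assume conserved R parity, $m_e=0$, on-shell $W$ bosons, and superpartner masses of at least $m$, where
$$m\ge\max(\sqrt s/2,\ 250\ {\rm GeV}).\tag{1}$$
Phases and flavor mixing are arbitrary. We use $M_W=80.4$ GeV, $m_t=173$ GeV and $0.22\le s_W^2\le0.23$. We write $w=M_W^2$, so that $w/m^2\le\omega\equiv0.104$.

Section 2 defines the complete quadrupole and dipole couplings, $\Lambda$ and $K$. Our results are:

| Contribution | Result | Eq. |
|---|---|---|
| Sfermions, independent masses | $\sup\lvert\Delta\kappa'_\gamma\rvert=5/2$ | (12) |
| Sfermions, MSSM masses, no left-right mixing | $\lvert\Delta\kappa'_\gamma\rvert<0.47$ | (13) |
| Charginos and neutralinos | $-0.56<\Delta\kappa'_\gamma<0.44$ | (18) |
| All superpartner graphs | $\lvert\Lambda\rvert<0.12$ | (20) |
| All superpartner boxes | $K_{\rm box}$ is of order $1/m^4$, while the subset in [1] is of order $1/m^2$ | (21), (22) |

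## 2. Extracting TGC from Vanishing Born Amplitudes

Consider $e^-_L(p)\,e^+(\bar p)\to W^-(q,\epsilon)\,W^+(\bar q,\bar\epsilon)$. Put $P=q+\bar q$, $J^\mu=\bar v_e\gamma^\mu u_e$ and $\hat a=\gamma\cdot a$. The C- and P-even vertex [9] contributes $-c_\gamma\Gamma_\gamma-c_Z\Gamma_Z$ to the amplitude, where
$$\Gamma_V=2J\!\cdot\! q\Big[f_V\,\epsilon\!\cdot\!\bar\epsilon-\frac{\lambda_V}{w}\Big(\epsilon\!\cdot\! P\;\bar\epsilon\!\cdot\! P-\frac s2\,\epsilon\!\cdot\!\bar\epsilon\Big)\Big]+(2f_V+\Delta\kappa'_V)(\epsilon\!\cdot\! P\;J\!\cdot\!\bar\epsilon-\bar\epsilon\!\cdot\! P\;J\!\cdot\!\epsilon).\tag{2}$$
Here $\Delta\kappa'_V=\Delta\kappa_V+\lambda_V$ as in [1], $c_\gamma=e^2/s$ and $c_Z=g^2(\frac12-s_W^2)/(s-M_Z^2)$. We put $c=c_\gamma+c_Z\ge g^2/2s$.

Let $\mathcal N$ be the complex plane spanned by $p$ and $J$. Any two of its vectors are orthogonal. By the Dirac equation and the Fierz identity,
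$$\hat n\,u_e=0\qquad(n\in\mathcal N).\tag{3}$$
At a non-zero, non-backward production angle, choose the physical polarizations
$$\epsilon\in\mathcal N,\quad\epsilon\cdot q=0;\qquad\bar\epsilon=n+\zeta\bar q,\quad n\in\mathcal N,\quad n\cdot\bar q=-\zeta w.\tag{4}$$
These are one $W^-$ state and two $W^+$ states, with spins quantized along the electron direction in each rest frame. Beam-aligned spin axes were used at tree level in [10]. The case $\zeta=0$ is a massive analogue of the finite helicity amplitudes of QCD [11].

Now $J\cdot\epsilon=0$, $\epsilon\cdot\bar\epsilon=\zeta\,\epsilon\cdot P$ and $J\cdot\bar\epsilon=-\zeta J\cdot q$. Hence $f_V$ drops out of (2):
$$-\Gamma_V=(J\cdot q)(\epsilon\cdot P)\,[\,2\lambda_V\,n\cdot P/w+\zeta\,\Delta\kappa'_V\,].\tag{5}$$
We therefore define $\Lambda(s,t)$ and $K(s,t)$ from the full amplitude:
$$\mathcal M=c\,(J\cdot q)(\epsilon\cdot P)\,[\,2\Lambda\,n\cdot P/w+\zeta K\,].\tag{6}$$

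Three classes of graphs vanish in the states (4).

* **Neutrino exchange**, with any vertex or self-energy correction. The part containing the electron and the $W^-$ depends only on $p$ and $q$, both orthogonal to $\epsilon$. So $\epsilon$ appears as $\hat\epsilon$, which anticommutes through to $u_e$.
* **$s$-channel exchange with a tree-level $WW$ vertex.** The corrected on-shell electron current is proportional to $J$, so (5) applies. Scalar exchange vanishes by chirality.
* **Triangles attached to the electrons with both $W$'s at one point.** They reduce to $\bar v_e\hat p\,u_e$ and $\bar v_e\hat{\bar p}\,u_e$.

Thus the Born term and all counterterms vanish, and only proper $VWW$ loops and boxes remain. Being S-matrix elements, $\Lambda$ and $K$ are gauge independent. We compute their superpartner parts, meaning the graphs with an R-odd loop.

The vertex parts are the averages of $\lambda_V$ and $\Delta\kappa'_V$ with weights $c_V/c$. The C- or P-violating form factors of [9], where present, also add to $K$.

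**The triangles.** Let the two lines at the photon have mass $m_a$, momenta $r_1=k+q$ and $r_2=k-\bar q$, and Feynman parameters $x_1,x_2$. The third line has mass $m_b$ and momentum $k$. Put
$$a=m_a^2,\quad b=m_b^2,\quad\tau=x_1+x_2=1-z,\quad\sigma=x_1x_2s,$$
$$D(a,b)=\tau a+zb-\tau zw-\sigma.$$
An unadorned $\int$ runs over the Feynman simplex.

By the Ward identity, the $\zeta\bar q$ part of $\bar\epsilon$ turns the $W^+$ vertex into $\zeta(b-a)$ for scalars and $\zeta(m_b-m_a)$ for fermions. The two-point functions left over depend on $q$ alone or on $P$ alone, and vanish when contracted with $J$ and $\epsilon$.

Shift $k=l-x_1q+x_2\bar q$. All terms containing $l$ drop out, because they involve a product of two vectors of $\mathcal N$. With $(J\cdot q)(\epsilon\cdot P)$ removed, the scalar numerator is
$$4x_2z\,\{-2x_1\,n\cdot P+\zeta\,[\,b-a+(z-\tau)w\,]\}.$$
Its contribution to the bracket in (5) is $\frac12\int({\rm numerator})/D$.

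For a fermion loop, the $n$ part has no mass terms. Its two chiral traces are $8(J\cdot r_2)(n\cdot k)(\epsilon\cdot r_1)$ and $8(J\cdot r_1)(n\cdot r_2)(\epsilon\cdot k)$. At $\zeta=0$ each equals the scalar numerator, whatever the three masses.

With vector couplings, the $\zeta\bar q$ part of the numerator, loop sign included, is
$$-4\zeta(m_b-m_a)\,[\,m_a(2zx_2-\tau)+m_bz(2x_2-1)\,].$$
Symmetrizing in $x_1,x_2$, we obtain for unit charge
$$\lambda_{\rm scalar}=-\lambda_{\rm Weyl}=-2w\int\frac{x_1x_2z}{D}.\tag{7}$$
The contributions of a scalar and of a Dirac fermion to $\Delta\kappa'_\gamma$ are
$$F(a,b)=(b-a)\int\frac{\tau z}{D}-k_w,\qquad G(m_a,m_b)=2(m_b-m_a)\int\frac{\tau^2m_a+z^2m_b}{D}+2k_w,\tag{8}$$
where $k_w=w\int\tau z(\tau-z)/D$. An axial coupling gives $G(m_a,-m_b)$, and vector-axial interference is parity odd. These are the known functions of [3], rearranged, up to the sign convention for fermion masses. The overall sign differs between [2] and [3], so we compare only magnitudes with [2].

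## 3. Bounding the $s$-dependent Contributions

Put $\bar a=\tau a+zb$. From (1), $\sigma\le4x_1x_2m^2\le\tau^2m^2$. Since $1-\tau^2\ge2\tau z$,
$$D\ge\frac{\bar a-\sigma}{\rho}\ge\frac{\bar a\,(1-4x_1x_2)}{\rho},\quad\rho=1.055;\qquad D\ge zb.\tag{9}$$

We need the integrals $\langle f\rangle_j=\int f/(1-4x_1x_2)^j$. Integrating at fixed $\tau=\sin\phi$ gives $\langle\tau^k\rangle_1=A_k$, where
$$A_k=\int_0^{\pi/2}\!\phi\sin^k\!\phi\,d\phi=\frac{\pi^2}8,\quad1,\quad\frac{\pi^2}{16}+\frac14,\quad\frac79,\quad\frac{3\pi^2}{64}+\frac14\qquad(k=0,\dots,4).$$
If $f=\sum f_k\tau^k$ vanishes at $\tau=1$, integration by parts gives $\langle f\rangle_2=-\frac12\sum kf_kA_k$. Also $\langle4x_1x_2f\rangle_j=\langle f\rangle_j-\langle f\rangle_{j-1}$. Rounded upwards,
$$\begin{gathered}\langle x_1x_2z\rangle_1=0.01676,\quad\langle\tau z\rangle_1=0.1332,\quad\langle z^2\rangle_1=0.1006,\\ \langle\tau^2+z^2\rangle_1=0.9675,\quad\langle\tau^3z\rangle_1=0.0652,\quad\langle\tau z^3\rangle_1=0.0202,\\ \langle\tau^2z\rangle_2=0.2999,\quad\langle\tau z^2\rangle_2=0.0671,\quad\langle z^3\rangle_2=0.0662.\end{gathered}$$
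Since $\tau-z=\tau^2-z^2$, it follows that
$$-0.022\,w/m^2\le k_w\le0.069\,w/m^2.\tag{10}$$

### Sfermions

Let $T$ be the isospin ladder operator between mass eigenstates. Then
$$\Delta\kappa'_\gamma=\sum|T_{ij}|^2F(m^2_{\tilde e_i},m^2_{\tilde\nu_j})+\sum|T_{ij}|^2\big[2F(m^2_{\tilde u_i},m^2_{\tilde d_j})+F(m^2_{\tilde d_j},m^2_{\tilde u_i})\big],$$
and each sum has total weight 3. We first treat all masses and mixings as independent, as in [1].

Using $\int\tau=\frac13$ and $\int z=\frac16$, eq. (8) can be written in two ways:
$$F(a,b)=\frac13-\int\frac{\tau(a-z^2w-\sigma)}{D}=-\frac16+\int\frac{z(b-\tau^2w-\sigma)}{D}.\tag{11}$$
The first numerator is positive. So $F<\frac13$, and $F$ increases with $b$. The second form gives $F\ge-\frac16-\omega\rho\langle\tau z\rangle_1>-0.182$, so the total exceeds $-2.2$.

It remains to show that $2F(a,b)+F(b,a)<\frac12$. For $b\le a$ this follows from $F(a,b)\le F(a,a)\le0.022\,\omega$.

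For $d=b-a>0$, use the first form for $F(a,b)$, with $D\le a+zd$. At fixed $\tau$ the average of $\sigma$ is at most $\frac23a\tau^2$. For $F(b,a)$, the second form and (9) give
$$F(b,a)+\frac16\le\rho\int_0^1\!d\tau\,\frac{\tau z\,a}{a+\tau d}=\rho\int_0^1\!d\tau\,\frac{\tau z\,a}{a+zd}.$$
Together these give
$$\frac12-2F(a,b)-F(b,a)\ge\int_0^1\!d\tau\,\frac{a\,\tau h(\tau)}{a+zd},\qquad h=2\tau\Big(1-\omega z^2-\frac23\tau^2\Big)-\rho z.$$
The cubic $h$ has a negative leading coefficient, and $h(0)<0<h(1)$. It therefore changes sign exactly once in $(0,1)$. The weight $a/(a+zd)$ increases with $\tau$, and $\int_0^1\tau h\,d\tau=\frac25-\frac\omega{15}-\frac\rho6>0$. So the right side is positive.

By (11), the values $\frac13$ and $\frac12$ are approached when the sneutrinos and down squarks become infinitely heavy. Hence
$$\boxed{\ \sup|\Delta\kappa'_\gamma|_{\rm sfermions}=3\left(\tfrac13+\tfrac12\right)=\tfrac52\ }\tag{12}$$

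In the MSSM the masses are not independent. Let $M$ be the squared-mass matrix of the sfermions at the photon, and $M'$ that of their isospin partners. Call their left-right blocks $X$ and $X'$.

Gauge invariance fixes $\delta=M'_{LL}-M_{LL}$ to be a difference of squared fermion mass matrices, plus or minus $w\cos2\beta$. Its trace norm therefore obeys $\|\delta\|_1\le3w+\sum_fm_f^2$.

Write $1/D=\int_0^\infty d\nu\,e^{-\nu D}$. The sum over eigenstates in the first term of $F$ becomes
$${\rm Tr}\big[e^{-\nu\tau M}(TM'-MT)\,e^{-\nu zM'}T^\dagger\big].$$
The non-zero blocks of $TM'-MT$ are $\delta$, $X'$ and $-X^\dagger$. Each of the last two multiplies an off-diagonal block of an exponential, and
$$(e^{-\nu M})_{LR}=-\int_0^\nu d\nu'\,(e^{-\nu'M})_{LL}\,X\,e^{-(\nu-\nu')M_{RR}}.$$
With $\|X\|^2={\rm Tr}\,X^\dagger X$, the modulus of the trace is thus at most
$$e^{-\nu m^2}\big(\|\delta\|_1+\nu\tau\|X\|^2+\nu z\|X'\|^2\big).$$
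Integrating over $\nu$ and using (9) and (10),
$$\Big|\sum|T_{ij}|^2F\Big|\le\frac{0.207\,w+0.141\|\delta\|_1}{m^2}+\frac{0.334\|X\|^2+0.075\|X'\|^2}{m^4}.$$
Let $m_\ell$ and $m_q$ be the lightest slepton and squark masses. Adding the sectors,
$$\boxed{\ |\Delta\kappa'_\gamma|_{\rm sfermions}\le\Big(\frac{64\ {\rm GeV}}{m_\ell}\Big)^2+\Big(\frac{158\ {\rm GeV}}{m_q}\Big)^2+\frac34\Big(\frac{\|X_e\|^2}{m_\ell^4}+\frac{\|X_u\|^2+\|X_d\|^2}{m_q^4}\Big)}\tag{13}$$

Ref. [2] found its largest effects at zero left-right mixing. There (13) is below $0.47$ even with all sfermions at 250 GeV. It is below $0.1$ if the squarks are heavier than 1 TeV.

### Gauginos

We describe charginos and neutralinos ("inos") on the space of Weyl fields and their conjugates. The mass operator $M$ is then Hermitian, with eigenvalues $\pm m_j$. Elements of $T$ between eigenvalues of equal sign are the vector couplings, and those between opposite signs are the axial ones. Thus
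$$\Delta\kappa'_\gamma=\sum_{i=1,2}\sum_j|T_{ij}|^2G(m_i,m_j),$$
where $m_1\le m_2$ are the chargino masses and $j$ runs over the eight signed neutralino masses.

Take the standard mass matrices $M_C$ and $M_N$, as given in [6], with neutral basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$. The blocks of $T$ are
$$T_L=\begin{pmatrix}0&\sqrt2&0&0\\0&0&0&-1\end{pmatrix},\qquad T_R=\begin{pmatrix}0&\sqrt2&0&0\\0&0&1&0\end{pmatrix}.$$
With $t_W=\tan\theta_W$, the blocks of $[M,T]$ are
$$\begin{aligned}M_CT_L-T_RM_N&=M_W\cos\beta\begin{pmatrix}0&0&-\sqrt2&0\\t_W&1&0&0\end{pmatrix},\\ M_C^TT_R-T_LM_N&=M_W\sin\beta\begin{pmatrix}0&0&0&\sqrt2\\t_W&1&0&0\end{pmatrix}.\end{aligned}\tag{14}$$
Multiplying out shows that $[M,T]T^\dagger+{\rm h.c.}$ is the part of the chargino mass operator proportional to $M_W$. With $\dot m_i=M_W\,\partial m_i/\partial M_W$, we obtain three sum rules:
$$\begin{gathered}\sum_{ij}|T_{ij}|^2=3,\qquad\sum_j|T_{ij}|^2(m_j-m_i)=-\frac{\dot m_i}2,\\ \sum_{ij}|T_{ij}|^2(m_j-m_i)^2=\frac{3+t_W^2}2\,w\le1.65\,w.\end{gathered}\tag{15}$$
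They match the exact decomposition
$$G=2k_w+(m_b-m_a)H(m_a)+(m_b-m_a)^2\Big(2\int\frac{z^2}D-E\Big),\tag{16}$$
in which, with $D_a=D(a,a)$,
$$H=2m_a\int\frac{\tau^2+z^2}{D_a},\qquad E=2\int\frac{z(\tau^2+z^2)\,m_a(m_a+m_b)}{D\,D_a}.$$
By (9), $\frac23\le m_aH\le2.042$.

*The linear term.* We have $m_1^2+m_2^2=|M_2|^2+|\mu|^2+2w$ and $m_1m_2=|\mu M_2-w\sin2\beta|$. Define $\eta=-\sin2\beta\,\cos\arg(\mu M_2-w\sin2\beta)$. Differentiation gives
$$m_1\dot m_1+m_2\dot m_2=2w,\qquad m_2\dot m_1+m_1\dot m_2=2w\eta.$$
Also $m_1m_2\le|\mu M_2|+w\eta$, so $d=m_2-m_1$ satisfies $d^2\ge2w(1-\eta)$. With $H_i=H(m_i)$, the linear term sums to
$$L=\frac w2\Big[(1-\eta)\frac{H_1-H_2}{d}-(1+\eta)\frac{H_1+H_2}{m_1+m_2}\Big].$$
The case $d=0$ follows by continuity.

Since $H$ decreases, $L\ge-2.042\,w/m^2$. In the other direction,
$$L\le\min\Big(\frac wd,\frac d4\Big)\Big[\frac{2.042}{m_1}-\frac{2}{3(m_1+d)}\Big]\le0.264.$$
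The middle expression is largest at $d=2M_W$ and $m_1=250$ GeV.

*The quadratic term.* First, $0\le2\int z^2/D\le0.213/m^2$.

If $m_b<-m_a$, then $D\ge zb$ gives $0\le-E\le H/4m_a\le0.511/m^2$.

Otherwise $E\ge0$, and $E$ can only grow when we replace $m_b$ by $|m_b|$ and then lower $m_a$ to $m$. Put $|m_b|=m(1+\xi)$ and $\gamma=D(m^2,m^2)/zm^2$. Then
$$\frac{zm(m+|m_b|)}{D}=\frac2\gamma+\frac{\xi(\gamma-4-2\xi)}{\gamma(\gamma+2\xi+\xi^2)}\le\frac2\gamma+\frac18.$$
Hence $m^2E\le4\rho^2\langle\tau^2z+z^3\rangle_2+2.042/8<1.89$. In all cases,
$$-1.89\le m^2\Big(2\int\frac{z^2}{D}-E\Big)\le0.73.\tag{17}$$

Adding the three terms with the weights (15) gives, for all complex $M_1,M_2,\mu$ and all $\tan\beta$ compatible with (1),
$$\boxed{\ -0.56<(\Delta\kappa'_\gamma)_{\rm inos}<0.44\ }\tag{18}$$

### Higgses

In the alignment limit, the extra Higgs bosons give $\frac12[F(m_{H^\pm}^2,m_A^2)+F(m_{H^\pm}^2,m_H^2)]$. Their tree-level squared masses differ from $m^2_{H^\pm}$ by at most $w$. If they obey (1), the modulus is at most $(0.141+0.069)\,\omega<0.022$.

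## 4. Summing the Remnant Boxes

In a superpartner box the electron splits into a slepton and an ino, which rejoin at the positron. The splitting vertex is $g\Phi$, where
$$\Phi=\frac{\sqrt2}{g}\sum_Ag_A\,(T^Ae)\otimes\lambda^A$$
and $\lambda^A$ are the electroweak gauginos. The sneutrino component of $\Phi$ has squared norm 1. The selectron component has squared norm $1/2c_W^2\le0.65$.

Emitting a $W^\mp$ applies $T^\pm$ to the emitting line. Since the electron has lowest weight,
$$(T^-\otimes1+1\otimes T^-)\,\Phi=0.$$

There are six boxes, listed in the table below. We direct all momenta $r_i$ from the electron to the positron, and use $\equiv$ for equality modulo $p$ and the shifted loop momentum.

* In boxes 1–4, both bosons leave one arc with lines $1\to2\to3$, and line 0 is the other arc. If $k$ is the momentum emitted first, then $r_1\equiv-r_0\equiv x_2k+x_3P$, $r_2=r_1-k$ and $r_3=r_1-P$.
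* In boxes 5 and 6, the $W^-$ leaves the arc $0\to3$ and the $W^+$ leaves the arc $1\to2$. Then $r_0\equiv-r_1\equiv x_3q-x_2\bar q$, $r_3=r_0-q$ and $r_2=r_1-\bar q$.

The denominators are
$$\begin{aligned}D_t&=\textstyle\sum x_im_i^2-x_1x_3s-x_0x_2t-x_2(x_1+x_3)w,\qquad D_u=D_t|_{t\to u},\\ D_\times&=\textstyle\sum x_im_i^2-x_1x_3t-x_0x_2u-(x_0x_3+x_1x_2)w.\end{aligned}$$

Apply the Ward identity to the $\zeta\bar q$ part of $\bar\epsilon$. It gives a mass difference, plus two triangles in which a line next to the $W^+$ is cancelled.

Most of these triangles either depend on $p$ and $q$ alone or have both $W$'s at one point. The former vanish as in Section 2. The latter are proportional to $J\cdot\epsilon$, $J\cdot p$ or $J\cdot\bar p$, which are zero.

The only other triangles come from cancelling line 1 in boxes 2, 4, 5 and 6. In them $T^-$ acts directly on $\Phi$. The lowest-weight identity cancels them between boxes 2 and 6, and between boxes 4 and 5.

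The remaining numerators follow from (3), which gives $\hat n(\hat r+m_i)u_e=2(n\cdot r)\,u_e$.

* A $W^-$ vertex entered by line $i$ gives $2\epsilon\cdot r_i$, and the last ino line gives $J\cdot r$.
* A $W^+$ vertex $i\to j$ on a slepton gives $2n\cdot r_i+\zeta(w+m_i^2-m_j^2)$.
* On an ino, the $n$ part of the $W^+$ vertex gives $2n\cdot r_i$.
* In boxes 3 and 6, the mass-difference part together with the last ino line gives $\zeta(m_i-m_j)(m_iJ\cdot r_j+m_jJ\cdot r_i)$.

In box 4 the whole chain for the mass-difference part is
$$2\zeta(m_1-m_2)\big[J\!\cdot\! r_3\,(m_1\,\epsilon\!\cdot\! r_2+m_2\,\epsilon\!\cdot\! r_1)+m_3\,(\epsilon\!\cdot\! r_2\;J\!\cdot\! r_1-\epsilon\!\cdot\! r_1\;J\!\cdot\! r_2)\big].$$

The loop momentum is contracted only with vectors of $\mathcal N$, so it drops out. With $y=x_0+x_1$, each numerator becomes
$$(J\cdot q)(\epsilon\cdot P)\,[\,4S\,x_2x_3y\;n\cdot P+2\zeta N\,],$$
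with the following entries.

| Box | Emission | $D$ | $S$ | $N$ |
|---|---|---|---|---|
| 1 | slepton, $W^-$ first | $D_t$ | $+$ | $x_2x_3[m_3^2-m_2^2+(1-2x_2)w]$ |
| 2 | slepton, $W^+$ first | $D_u$ | $-$ | $-x_2y[m_1^2-m_2^2+(1-2x_2)w]$ |
| 3 | ino, $W^-$ first | $D_t$ | $-$ | $x_3(m_2-m_3)[x_2m_2-(1-x_2)m_3]-2x_2x_3(1-x_2)w$ |
| 4 | ino, $W^+$ first | $D_u$ | $+$ | $(m_1-m_2)[x_2ym_1-x_2(1-y)m_2-x_3m_3]-2x_2^2yw$ |
| 5 | $W^-$ from ino, $W^+$ from slepton | $D_\times$ | $-$ | $x_2y[m_1^2-m_2^2+(2y-1)w]$ |
| 6 | $W^-$ from slepton, $W^+$ from ino | $D_\times$ | $+$ | $-x_2(m_1-m_2)[ym_1-(1-y)m_2]+2x_2y(1-y)w$ |

Let $C$ be the product of the elements of $\Phi^\dagger$, $T^+$, $T^-$ and $\Phi$ around a box. Summing over boxes and mass eigenstates, with signed ino masses, gives the exact result
$$\boxed{\ \Lambda_{\rm box}=\frac{g^2w}{c}\sum S\,C\int\frac{x_2x_3y}{D^2},\qquad K_{\rm box}=\frac{g^2}{c}\sum C\int\frac{N}{D^2}\ }\tag{19}$$

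As a check, set all masses to zero. The three integrals in $\Lambda_{\rm box}$ become $1/2st$, $1/2su$ and $1/2tu$. The wino couplings are $C=(\frac12,1,3,1,-1,-1)$, so only the first integral survives, with weight $-\frac52$. This is the color factor $N_c+1/N_c$ of the gauge-boson loops [11] at $N_c=2$, as supersymmetry requires.

### The complete quadrupole coupling

Write $1/D^2=\int_0^\infty d\nu\,\nu e^{-\nu D}$. Each sum over eigenstates in $\Lambda_{\rm box}$ becomes an expectation value in $\Phi$ of $T^+$, $T^-$ and four exponentials. The norms of the exponentials multiply to at most $e^{-\nu m^2}$.

The operator norm of $T^\pm$ is 1 on sleptons and $\sqrt2$ on inos. So each box is bounded by its integral at common mass $m$, with respective weights
$$0.65,\quad1,\quad3.3,\quad1.3,\quad\sqrt{1.3},\quad\sqrt{1.3}.$$
Since $t,u<0$, the argument for (9) gives $D_{t,u}\ge m^2(1-4x_1x_3)/\rho$ and $D_\times\ge m^2/\rho$. The integrals needed are
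$$\int\frac{x_2x_3y}{(1-4x_1x_3)^2}=\Big\langle\frac{\tau z^3}{12}+\frac{x_1x_2z^2}2\Big\rangle_2=\frac1{12}-\frac{\pi^2}{128},\qquad\int x_2x_3y=\frac1{360}.$$
With $g^2/c\le2s$, this gives $|\Lambda_{\rm box}|\le0.101\,ws/m^4$.

The vertex part is an average of the triangles (7) with $T_3$ or $Q$ at the neutral vertex. The weights are $c_Z/(c\,c_W^2)$ and $(c_\gamma-t_W^2c_Z)/c$. They sum to one and are positive for $s>4w$.

Use the same exponential representation, which also covers off-diagonal $Z$ couplings. Each triangle is bounded by its value at mass $m$, times ${\rm Tr}\,T^+T^-$, times the norm of the neutral generator.

For $T_3$, the twelve sfermion doublets give total weight 12 and the inos give $2\times3\times(1+\frac12)=9$. For $Q$ the weights are 12 and 6. The vertex part is therefore at most $21\times2\rho\langle x_1x_2z\rangle_1\,w/m^2$. Altogether,
$$\boxed{\ |\Lambda|\le\Big(0.743+0.101\,\frac s{m^2}\Big)\frac{M_W^2}{m^2}<0.12\ }\tag{20}$$
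at every production angle. In absolute terms this is below $3.3\times10^{-4}$.

Degenerate unmixed sfermions at 250 GeV, with heavy inos, give $|\Lambda|>0.041$ at $\sqrt s=500$ GeV. The bound is thus within a factor of three of optimal.

### The dipole boxes

For $s\le3m^2$ there is an absolute constant $B$ such that
$$|K_{\rm box}|\le B\,\frac{s\,(M_Z^2+\|X_e\|)}{m^4}\tag{21}$$
for all mass ratios, mixings and angles.

To prove this, note that in this range $D\ge\frac15\sum x_im_i^2$. The terms of $N$ containing $w$ or a slepton mass difference obey (21) at once. For the latter, $(m_i^2-m_j^2)T_{ij}$ is a matrix element of the operator with blocks $\delta$ and $X_e$.

Each remaining term contains one element of the ino operator $Y=[T^-,M]$, which is $O(M_Z)$ by (14). It multiplies a function $\varphi$ of the masses, a sum of terms $\int({\rm polynomial})\,m_i/D^2$.

Since $D\ge\frac15\sqrt{x_i}\,|m_i|\,m$, we have $\varphi=O(m^{-3})$ and $\partial\varphi/\partial m_j=O(m^{-4})$ uniformly. Every difference quotient of $\varphi$ in one mass is therefore $O(m^{-4})$, including those between masses of opposite sign.

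Let $R$ reverse the sign of the higgsinos. It fixes $\Phi$ and commutes with $T^\pm$, while (14) gives $RYR=-Y$. So the term changes sign when the spectral projectors $\Pi_i$ of $M$ are replaced by $\Pi'_i=R\Pi_iR$. It equals half the difference of the two versions.

Make this replacement one line at a time, using
$$\sum_i\varphi(m_i)(\Pi_i-\Pi_i')=\sum_{m_i\ne m_j}\frac{\varphi(m_i)-\varphi(m_j)}{m_i-m_j}\;\Pi_i\,(M-RMR)\,\Pi'_j.$$
The operator $M-RMR$ contains only gaugino-higgsino mixing and is $O(M_Z)$. Each term is thus $O(M_Z^2/m^4)$, and $g^2/c\le2s$ gives (21).

The three-slepton subset considered in [1] consists of boxes 1 and 2. It does not obey (21), because it keeps the triangle of box 2 without its partner from box 6. That triangle adds $(g^2/c)\sum C\int_{x_1=0}x_0x_2/D_u$ to $K$.

For example, take unmixed sleptons and gauginos of common mass $m\gg\sqrt s$, with $\tan\beta=1$ and decoupled higgsinos. Then $C=(1/2c_W^2,1,3,1,-1,-1)$ and $\int N=(2,-4,-8,-8,0,12)\,w/720$. At leading order in $1/m^2$,
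$$K_{1+2}=\frac{g^2}{24\,c\,m^2}\simeq\frac s{12m^2},\qquad K_{\rm box}=-\frac{g^2w\,(48-c_W^{-2})}{720\,c\,m^4}\simeq-0.13\,\frac{sM_W^2}{m^4}.\tag{22}$$
With the definition (6), the subset here has the opposite sign to the full sum and is larger by a factor of order $m^2/M_W^2$.

These results have a limited scope in three respects. Only (12) is shown to be optimal. We have not given a numerical bound on $\Delta\kappa'_Z$, or on $K_{\rm box}$ near threshold, although (19) remains exact there. Finally, $\Lambda$ and $K$ are two particular amplitudes, accessible through $W$ spin correlations, and do not bound the corrections to the other spin states.
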